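\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\OO}{\mathcal O}
\newcommand{\LL}{\mathcal L}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\dv}{\operatorname{div}}
\numberwithin{equation}{subsection}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\title{Fay's trisecant identity and the zero set of the theta function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 14H42; Secondary 14K25}

\begin{document}
\begin{abstract}
We give a short proof of Fay's trisecant identity, and of its version with any
number of terms, in arbitrary characteristic. It uses only a set-theoretic
property of the theta divisor, the theorem of the cube, and the fact that regular
functions on a projective variety are constant.
\end{abstract}

\maketitle

Theta functions on the Jacobian $J$ of a curve $C$ obey a three-term relation,
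found by Fay \cite{F}, which involves a point $\xi\in J$ and four points of $C$.
The short proofs known to us are of two kinds. Those of the first kind treat the
relation as an identity on the curve: \cite{F}, \cite{Tata}, \cite{Raina},
\cite{BV}, \cite{P}. They need Riemann's theorem on the restriction of the theta
divisor $\Theta$ to $C$, followed by a count of sections or by the residue
theorem. Those of the second kind treat it as an identity in $\xi$: \cite{CJ},
\cite{Poor}, \cite{BL}. They need the zeroes of a translated theta function on
$\Theta$ with their multiplicities, followed by the cohomology of
$\OO_J(\Theta)$. For further approaches see \cite{Kempf} (arbitrary
characteristic), \cite{MV} (determinants) and \cite{HMP} (Fourier--Mukai
transform).

In this paper we prove the identity in the form obtained by Polishchuk
\cite[Thm.~2.3]{P}, that is, with any number of terms, in any characteristic, and
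for any theta function of degree $1$ vanishing at the origin. None of the inputs
just listed is used. Neither are the Riemann--Roch theorem, Serre duality, or
derivatives of theta functions. We quote only the theorem of the cube, which is
already needed to make sense of the statement.

The closest earlier work is that of Poor \cite{Poor}. We take from it the idea of
writing a cross-ratio in terms of a point of $\Theta$ and then extending this
formula to $J$. Our starting point, Lemma \ref{weil}, is the easy set-theoretic
part of Weil's reducibility theorem \cite{W}, whose connection with trisecants
goes back to Mumford \cite{CJ}. The simplification comes from two observations.
First, although a single inclusion of Weil's type is required to hold
scheme-theoretically to give a trisecant (see \cite[Rem.~4.3]{GL}), the
set-theoretic one suffices when the points of $C$ are allowed to move. The
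unknown multiplicities cancel, so none has to be computed. Second, the same
cancellation gives the cross-ratio on two translates of $\Theta$ at once. We can
then divide by two theta functions and are left with a regular function on $J$,
so no cohomology is needed.

The identity with more than three terms is a form of Gunning's multisecant
formula \cite{Gun}. It is known to follow from the three-term one (see
\cite[\S3.2]{P} and \cite{V}). We obtain it in a few lines by the usual argument
for partial fractions. The results of \cite{P} on vector bundles and on the
canonical embedding are not considered here.

\section{Theta functions}

In this section we fix conventions and show that a certain ratio of four theta
functions is constant along the theta divisor.

\subsection{Conventions}

Let $C$ be a smooth connected projective curve of genus $g\ge1$ over an
algebraically closed field, and let $J=\Pic^0(C)$. We map $C$ to $J$ using a base
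point, so that $p-q$ is the class of $\OO_C(p-q)$. Fix a line bundle $L$ of
degree $g-1$. Its theta divisor is the reduced irreducible divisor
$$\Theta=\{\xi\in J:\ h^0(L\otimes\xi)>0\}.$$
It is the image of $S=C^{g-1}$ under
$(p_i)\mapsto L^{-1}(p_1+\dots+p_{g-1})$. Let $\theta$ be a section of
$\LL=\OO_J(\Theta)$ with divisor $\Theta$. Such sections are the {\it theta
functions of degree $1$} of \cite{P}. We assume throughout that
\begin{equation}\label{hyp}
\theta(0)=0,\qquad \theta(p-q)\not\equiv0\ \text{ on } C\times C.
\end{equation}
The second condition only says that the denominators in the identity are not
identically zero. If it fails, the identity with denominators cleared reads
$0=0$.

Let us recall how products of theta functions are compared (cf.\ \cite{Breen}).
An integral linear form $\ell=\sum n_au_a$ defines a map $J^N\to J$, and
$\theta(\ell)$ is a section of $\ell^*\LL$. Define the {\it weight} of a monomial
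$\prod\theta(\ell_i)^{e_i}$, $e_i\in\mathbb Z$, to be the polynomial
$\sum e_i(1+\ell_i)^2$. The theorem of the cube \cite[\S6, Cor.~2]{AV} says that
the map $\ell\mapsto\ell^*\LL\in\Pic(J^N)$ has vanishing third differences. So
$\ell^*\LL$ is a combination of fixed classes with coefficients $n_a$, $n_an_b$
and $\binom{n_a}{2}$, and monomials of equal weight are rational sections of
isomorphic line bundles. Both bundles have the fibre $(\LL|_0)^{\sum e_i}$ at the
origin, and we identify them by the unique isomorphism which is the identity
there. By uniqueness, these identifications are compatible with each other, with
products and with linear substitutions.

Thus monomials of equal weight can be added, and those of weight $0$ are rational
functions. In each identity below all terms have the same weight. Over
$\mathbb C$ these rules amount to treating $\theta$ as a function on
$\mathbb C^g$.

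\subsection{The cross-ratio}

The only special property of $\Theta$ that we need is the following one.

\begin{lem}[Weil]\label{weil}
Let $\xi\in\Theta$, and let $p\ne q$ be points of $C$ with $\xi+p-q\in\Theta$.
Then $\xi+C-q\subset\Theta$ or $\xi+p-C\subset\Theta$.
\end{lem}

\begin{proof}
Put $M=L\otimes\xi$ and take non-zero sections $\sigma$ of $M$ and $\tau$ of
$M(p-q)$. If $\sigma(q)=0$, then $\sigma$ gives a section of $M(p'-q)$ for every
$p'\in C$. Otherwise $\sigma$ and $\tau$ are independent sections of $M(p)$,
since only $\tau$ vanishes at $q$. Then for every $q'\in C$ some non-zero
combination of them is a section of $M(p-q')$.
\end{proof}

For $\xi,\eta\in J$ and $x,y,z,t\in C$ set
$$
\rho(\xi)=\frac{\theta(\xi+y-x)\,\theta(\xi+z-t)}
{\theta(\xi+z-x)\,\theta(\xi+y-t)},\qquad
\rho^*(\eta)=\frac{\theta(\eta+x-y)\,\theta(\eta+t-z)}
{\theta(\eta+t-y)\,\theta(\eta+x-z)}.
$$
Thus $\rho^*$ is obtained from $\rho$ by the exchange $x\leftrightarrow y$,
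$z\leftrightarrow t$. Both have weight $2(y-z)(t-x)$.

\begin{lem}\label{cross}
If $\xi,\eta\in\Theta$, then $\rho(\xi)=\rho^*(\eta)$ whenever both denominators
are non-zero.
\end{lem}

\begin{proof}
Let $\xi$ range over $\Theta$ by means of the surjection $S\to\Theta$, and
consider $\theta(\xi+p-q)$ on the smooth variety $S\times C\times C$. It is not
identically zero, by (\ref{hyp}). By Lemma \ref{weil}, its zero set is covered by
three proper closed subsets: the diagonal $\Delta_{pq}=\{p=q\}$, the set
$\{\xi+p-C\subset\Theta\}$, whose definition does not involve $q$, and the set
$\{\xi+C-q\subset\Theta\}$, whose definition does not involve $p$. Each component
of the zero set has codimension $1$, so it is a component of one of these three.
Hence
$$\dv\theta(\xi+p-q)=m\Delta_{pq}+A(\xi,p)+B(\xi,q),$$
where $m$ is an integer and the last two terms are pulled back from divisors $A$,
$B$ on $S\times C$ by the two projections.

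In the ratio $\rho$ the contributions of $A$ and $B$ cancel. So on
$S\times C^4$ we have
$$\dv\rho(\xi)=m(\Delta_{xy}+\Delta_{zt}-\Delta_{xz}-\Delta_{yt}).$$
This divisor does not involve $\xi$ and is invariant under
$x\leftrightarrow y$, $z\leftrightarrow t$. Therefore the rational function
$\rho(\xi)/\rho^*(\eta)$ on the smooth projective variety $S\times S\times C^4$
has no zeroes or poles, and so is constant. At a general point of the locus $y=z$
both $\rho$ and $\rho^*$ equal $1$, so the constant is $1$.
\end{proof}

\section{The trisecant identity}

In this section we deduce the three-term identity from Lemma \ref{cross}, and
then pass to an arbitrary number of terms.

\subsection{Three terms}

\begin{thm}\label{three}
Put $\delta=y+z-x-t$. Then on $J\times C^4$ one has
\begin{equation}\label{fay}
\begin{split}
\theta(\xi+y-x)\,\theta(\xi+z-t)={}&
\frac{\theta(y-x)\theta(z-t)}{\theta(z-x)\theta(y-t)}\,
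\theta(\xi+z-x)\,\theta(\xi+y-t)\\
&+\frac{\theta(y-z)\theta(x-t)}{\theta(x-z)\theta(y-t)}\,
\theta(\xi)\,\theta(\xi+\delta).
\end{split}
\end{equation}
\end{thm}

\begin{proof}
Fix general $x,y,z,t$. By (\ref{hyp}), $\theta$ is non-zero at the difference of
any two of them. Also $\theta(\delta)\ne0$, since $\delta$ specializes to $y-x$
when $z=t$. The first coefficient in (\ref{fay}) is $\rho(0)$. Call the second
one $b$, and consider the following rational function on $J$:
$$
G(\xi)=\frac{\theta(\xi+y-x)\theta(\xi+z-t)
-\rho(0)\,\theta(\xi+z-x)\theta(\xi+y-t)}
{b\,\theta(\xi)\,\theta(\xi+\delta)}.
$$
We must show that $G=1$.

Substitution in the definitions gives $\rho(\xi)=\rho^*(\xi+\delta)$. Since
$0\in\Theta$, Lemma \ref{cross} yields
\begin{align*}
\rho(\xi)&=\rho^*(0)=\rho(0) &&\text{for general }\xi\in\Theta,\\
\rho(\xi)&=\rho^*(\xi+\delta)=\rho(0) &&\text{for general }\xi\in\Theta-\delta.
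\end{align*}
(The denominator of $\rho(\xi)$ is non-zero at a general point of these two prime
divisors, because it is non-zero at $0$ and at $-\delta$.) So the numerator of
$G$ vanishes on $\Theta$ and on $\Theta-\delta$. These divisors are distinct, as
only the first contains $0$, and their sum is the divisor of the denominator of
$G$. Hence $G$ has no poles and is constant. Finally, $G(x-z)=1$ because
$\theta(0)=0$.
\end{proof}

\subsection{Any number of terms}

Following \cite{P}, set
$$F(u,v)=\frac{\theta(u+v)}{\theta(u)\theta(v)}.$$
After multiplication by
$$\frac{\theta(y-t)}
{\theta(y-x)\,\theta(y-z)\,\theta(z-t)\,\theta(\xi)\,\theta(\xi+z-t)},$$
and with $a=z-t$, the identity (\ref{fay}) becomes, term by term,
\begin{equation}\label{step}
\begin{split}
F(y-x,\xi)\,F(y-z,a)={}&F(z-x,\xi)\,F(y-z,\xi+a)\\
&+F(x-z,a)\,F(y-x,\xi+a).
\end{split}
\end{equation}
We read this as a partial fraction decomposition in the variable $y$.

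\begin{thm}\label{main}
For $\xi\in J$ and $x,y,z_1,\dots,z_n,t_1,\dots,t_n\in C$ put $z_0=x$,
$a_0=\xi$, $a_j=z_j-t_j$ for $j\ge1$, and $s_n=a_0+\dots+a_n$. Then on
$J\times C^{2n+2}$ one has
\begin{equation}\label{multi}
\prod_{j=0}^nF(y-z_j,a_j)=
\sum_{i=0}^nF(y-z_i,s_n)\prod_{\substack{0\le j\le n\\ j\ne i}}F(z_i-z_j,a_j).
\end{equation}
\end{thm}

\begin{proof}
We first show by induction on $n$ that
\begin{equation}\label{shape}
\prod_{j=0}^nF(y-z_j,a_j)=\sum_{j=0}^nc_j\,F(y-z_j,s_n),
\end{equation}
where the $c_j$ are sums of monomials not involving $y$. For $n=0$ this is
trivial. To pass from $n-1$ to $n$, multiply by $F(y-z_n,a_n)$ and expand each
product $F(y-z_j,s_{n-1})F(y-z_n,a_n)$ by (\ref{step}), with $(x,z,t,\xi)$
replaced by $(z_j,z_n,t_n,s_{n-1})$.

Now multiply (\ref{shape}) by $\theta(y-z_i)$ and set $y=z_i$, keeping the other
variables general. The summands with $j\ne i$ vanish, since $\theta(0)=0$. As
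$\theta(u)F(u,v)$ equals $1$ at $u=0$, what remains is
$\prod_{j\ne i}F(z_i-z_j,a_j)=c_i$.
\end{proof}

This is Theorem 2.3 of \cite{P}. The three lines of the formula there are the
summands of (\ref{multi}) with $i\ge1$, the summand with $i=0$, and the left-hand
side.

\subsection{The classical form}

We finish by translating the result into analytic notation over $\mathbb C$,
where the theta functions of degree $1$ are the translates of Riemann's theta
series. This classical dictionary played no part in the proof. Take for $\theta$
the theta function with a non-singular odd characteristic. The prime form $E$ is
defined by $\theta(q-p)=E(p,q)h(p)h(q)$, where $h$ is a certain non-zero
half-differential (see \cite[ch.~II]{F}).

\begin{cor}
Let $\vartheta$ be any theta function of degree $1$, and put
$d=\sum_{j=1}^n(z_j-t_j)$. Then, with all indices running from $1$ to $n$,
\begin{multline*}
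\vartheta(y-x)\,\vartheta(d)\prod_j\frac{E(t_j,y)}{E(z_j,y)}
=\vartheta(y-x+d)\,\vartheta(0)\prod_j\frac{E(t_j,x)}{E(z_j,x)}\\
+\sum_i\vartheta(z_i-x)\,\vartheta(y-z_i+d)\,
\frac{E(t_i,z_i)E(x,y)}{E(x,z_i)E(z_i,y)}
\prod_{j\ne i}\frac{E(t_j,z_i)}{E(z_j,z_i)}.
\end{multline*}
\end{cor}

\begin{proof}
We may take $\vartheta(u)=\theta(\xi+u)$ and, by continuity, assume that $\xi$ is
general. Multiply (\ref{multi}) by
$E(x,y)\,\theta(s_n)\prod_{j=0}^n\theta(a_j)$, and replace each $\theta(q-p)$ by
$E(p,q)h(p)h(q)$. In every term $h$ occurs through the same factor
$h(x)^{-1}h(y)^{-1}\prod_{j=1}^n h(t_j)/h(z_j)$, which cancels.
\end{proof}

Since $E(z_i,y)=-E(y,z_i)$, this is Theorem 2.6 of \cite{P}. For $n=1$ it is
Fay's original formula \cite[(45)]{F}.

\end{document}
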